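# Small Denominators, Avoided Crossings, and the Radius of Convergence of Lie Transforms for Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lie-transform series of Gramespacher and Weigert for $N$ quantum spins has so far been a formal one. Its radius of convergence is determined here as a function of the spin length $s$. For $N\ge2$, every nondiagonal polynomial perturbation, and almost every quadratic unperturbed Hamiltonian, the radius is $s^{-\kappa}$ up to logarithms, with an explicit integer $\kappa>0$. For unperturbed Hamiltonians of degree $q$ and generic perturbations of degree $d$, the exponent is $d+\max(0,2N-q)$. In these cases no nonzero coupling makes the series converge in all representations.

## I. Introduction

In a nearly integrable classical system, resonances between the frequencies obstruct the convergence of perturbation theory. Gramespacher and Weigert [1] located the corresponding obstacle for quantum spins. Building on the notion of quantum integrability of Ref. [2], they constructed a formal Lie transform whose generators have frequency operators in their denominators. They proposed to call a perturbed system nonintegrable if no nonzero coupling makes this series converge for all spin lengths. Whether this happens was left open.

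The present paper answers the question and gives the rate at which convergence is lost. Two mechanisms compete. One is a resonance between levels that the perturbation couples directly. The other is an avoided crossing between levels whose quantum numbers differ by an amount of order $s$. The second involves a matrix element that first appears at an order of perturbation theory proportional to $s$, and this element must be shown not to vanish.

Section II states the results. The denominators are estimated in Section III, and the theorems are proved in Section IV. Examples follow in Section V and a comparison with earlier work in Section VI. Three longer arguments are given in appendices.

## II. The algebraic view of convergence

Set $\hbar=1$. For $N$ spins of length $s$, the joint eigenstates of the $z$ components are labelled by *sites* $m\in Q_s=\{-s,\dots,s\}^N$. Consider
$$H_\varepsilon=E(\mathbf S_z)+\varepsilon V .$$
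Here $E$ is a real polynomial of degree $q\ge2$ with coefficient vector $\theta$, and $E_m=E(m)$. "Almost every" refers to Lebesgue measure in $\theta$. The perturbation $V$ is a Hermitian polynomial in the spin components. No coefficient depends on $s$.

If the $E_m$ are distinct, as they are almost always, the hierarchy of Ref. [1] has a unique formal solution
$$e^{iu}H_\varepsilon e^{-iu}=\mathcal H,\qquad u=\sum_{p\ge1}\varepsilon^pu_p,\qquad \mathcal H=\sum_{p\ge0}\varepsilon^p\mathcal H_p,$$
with $\mathcal H_p$ diagonal and $u_p$ of zero diagonal. Let $\rho^u_s$ and $\rho_s$ be the radii of convergence of $u$ and $\mathcal H$ for spin length $s$. Clearly $\rho_s^u\le\rho_s$. The entries of $\mathcal H$ are the Rayleigh–Schrödinger series of the eigenvalues, so an upper bound on $\rho_s$ applies to every way of organizing the transformation.

Ordering the ladder operators gives
$$V_{m+k,m}=\langle m+k|\textstyle\prod_iS_{i\pm}^{|k_i|}|m\rangle\,f_k(m,s),$$
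where the sign is that of $k_i$ and the $f_k$ are polynomials. Let $K=-K$ be the finite set of $k\ne0$ with $f_k\not\equiv0$, and assume that it is not empty. Three integers characterize $V$:

- $d=\max_{k\in K}d_k$, where $d_k=|k|_1+\deg f_k$;
- $r=\dim\operatorname{span}K$;
- $d_0$, the total degree of $h(x,k,s)=f_0(x+k/2,s)-f_0(x-k/2,s)$ with $k$ restricted to $\operatorname{span}K$. If $h\equiv0$, put $d_0=-\infty$.

Sites that differ by an element of $K$ are *neighbours*. The cosets of the lattice generated by $K$ divide $Q_s$ into uncoupled *blocks*. For distinct sites of one block,
$$|V_{nm}|\le Cs^d,\qquad |V_{nn}-V_{mm}|\le C|n-m|s^{d_0-1}. \tag{1}$$
For $k\in K$, uniformly for $m/s$ in compact subsets of $(-1,1)^N$,
$$V_{m+k,m}=s^{d_k}\big(a_k(m/s)+o(1)\big),\qquad a_k(x)=f_k^{\rm top}(x,1)\prod_i(1-x_i^2)^{|k_i|/2}, \tag{2}$$
where "top" denotes the homogeneous part of highest degree.

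**Theorem 1.** *Let $N\ge2$ and $q=2$. Put $r_*=r$ if $r\ge2$, put $r_*=0$ if $r=1$, and define*
$$\kappa=\max\{\,N-1+d,\ \ N-2+r_*+d_0\,\}.$$
*For almost every $E$, every $\sigma>1$, and all sufficiently large $s$,*
$$s^{-\kappa}(\log s)^{-\sigma}\le\rho^u_s\le\rho_s\le s^{-\kappa}(\log s)^{\sigma}.$$
*If $\theta$ is drawn from any probability density, then*
$$\lim_{T\to\infty}\liminf_{s\to\infty}\Pr\big(T^{-1}\le s^\kappa\rho_s^u\le s^\kappa\rho_s\le T\big)=1 .$$

**Theorem 2.** *Let $N\ge1$ and $q\ge2$. Suppose that $r=N$, $d_0=d$, and $a_k(0)\ne0$ for some $k$ with $d_k=d$. For almost every $E$, both radii equal*
$$s^{-d-\max(0,\,2N-q)+o(1)}.$$

A generic Hermitian polynomial of degree $d\ge1$ satisfies the hypotheses of Theorem 2.

## III. Frequency denominators

The eigenvalues of the denominators of Ref. [1] are differences $E_n-E_m$. They are linear forms in the coefficients:
$$E_n-E_m=\theta\cdot v(m,n),\qquad v(m,n)=(n^p-m^p)_{p=1}^q ,$$
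with $m^p$ the symmetric tensor power. Write $k=n-m$ and $x=(m+n)/2$. For $q=2$, use the normalization $E_m=\alpha\cdot m+\frac12m\cdot Bm$. Then
$$E_n-E_m=k\cdot(\alpha+Bx),\qquad v=(k,\,k\odot x),$$
and the symmetric product obeys $|k\odot x|\asymp|k||x|$.

Let $\theta$ be uniform in a ball $\mathcal B$. The density of $\theta\cdot v$ is then at most $C/|v|$, and the joint density of $\theta\cdot v$ and $\theta\cdot v'$ is at most $C/|v\wedge v'|$.

Let $M$ be large and $1\le T\le M^{1/8}$. An event is called *likely* if it fails with probability at most $C/T$. Constants $c,C>0$ never depend on $s$, $M$ or $T$. In this section sites are taken from $\mathbb Z^N$ or from $(\mathbb Z+\frac12)^N$, with $|m|_\infty\le2M$, so that one estimate covers all $s\le2M$.

**Lemma 1.** *For $q=2$ and $N\ge2$, it is likely that all distinct sites $m,n$ of a common block satisfy*
$$|E_n-E_m|\ge T^{-1}|n-m|\,M^{1-N-r_*}, \tag{3}$$
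$$|E_n-E_m|\ge T^{-1}|n-m|^{-N}M^{1-N}, \tag{4}$$
$$|E_n-E_m|\,|E_j-E_m|\ge\tau:=M^{5/2-2N}\quad\text{for each neighbour }j\ne n\text{ of }m. \tag{5}$$
*For any $N$, any $q\ge2$ and almost every $E$, the smallest level spacing in $Q_s$ satisfies $\Delta(s)\ge s^{-\max(0,2N-q)-o(1)}$.*

The proof is in Appendix A. The next two lemmas show that small denominators do occur.

**Lemma 2.** *Let $q=2$, $N\ge2$, $k\in\mathbb Z^N$, $B_0k\neq0$ and $k\cdot B_0\bar x=0$. Let $U$ be a ball about $\bar x$, and $\mathcal B$ a sufficiently small ball about $(\alpha_0,B_0)$. For each $x_0\in\{0,\frac12\}^N$, it is likely that some $x\in(x_0+\mathbb Z^N)\cap MU$ has $|k\cdot(\alpha+Bx)|\le TM^{1-N}$.*

*Proof.* Put $w=Bk$, and relabel so that $|w_1|\asymp1$ on $\mathcal B$. For $x=x_0+z$,
$$\frac{k\cdot(\alpha+Bx)}{w_1}=z_1+\xi_1+\sum_{i\ge2}z_i\xi_i,\qquad \xi_1=\frac{k\cdot(\alpha+Bx_0)}{w_1},\quad \xi_i=\frac{w_i}{w_1}\ \ (i\ge2).$$
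For at least $cM^{N-1}$ choices of $(z_2,\dots,z_N)$, the integer $z_1$ that minimizes the modulus gives $x\in MU$ for all $\theta\in\mathcal B$.

The vector $\xi$ modulo $\mathbb Z^N$ has bounded density on the torus. Under Haar measure, the variables $\xi_1+\sum_{i\ge2}z_i\xi_i$ modulo 1 are uniform and pairwise independent. By Chebyshev's inequality, the probability that none lies within $cTM^{1-N}$ of zero is at most $C/T$. ∎

Let $k_1,\dots,k_r$ be linearly independent vertices of one facet of the convex hull of $K$. If $n-m=\sum\nu_ik_i$ with $\nu_i>0$, the *staircase* from $m$ to $n$ is the polygon with successive edges $\nu_1k_1,\dots,\nu_rk_r$.

**Lemma 3.** *Let $N\ge2$ and $d_0\neq-\infty$, and let $r\ge2$ or $q=2$. Almost every coefficient vector is the centre of a ball $\mathcal B$ for which, with some $\mu>0$ and $\delta=CTM^{q-N-r_*}$, the following is likely. Each of the two lattices contains sites $m,n$ with*
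$$|E_n-E_m|\le\delta,\qquad |E_j-E_m|\ge M^{1/4}\delta\quad\text{for all other sites }j\text{ of their block}. \tag{6}$$
*For all $s\in[M,(1+\mu)M]$ belonging to that lattice, $m$ and $n$ are joined by a staircase in $Q_s$ with integers $\nu_i\ge cM$, and $V$ is nonzero on each of its steps. Moreover $|v(m,n)|\ge cM^q$ and $|V_{nn}-V_{mm}|\ge cM^{d_0}$.*

The proof is in Appendix B.

## IV. Perturbation theory

### A. Sums over paths

Restrict $H_\varepsilon$ to the block of a site $m$, and subtract $E_m+\varepsilon V_{mm}$. Call the diagonal entries $D_j$, let $\eta$ bound the off-diagonal entries, and put $e_j=|E_j-E_m|$.

Let $A=\{m\}$ or $A=\{m,n\}$. Suppose that, outside $A$,
$$|D_j-\lambda|\ge e_j/2,\qquad e_je_{j'}\ge\gamma^2/2\ \text{ for neighbours }j,j'. \tag{7}$$
Pairing consecutive denominators along a path $j_1,\dots,j_p$ that avoids $A$ gives
$$\prod_{i=1}^p\frac{\eta}{|D_{j_i}-\lambda|}\le\frac{2\eta}{\sqrt{e_{j_1}e_{j_p}}}\Big(\frac{3\eta}{\gamma}\Big)^{p-1}. \tag{8}$$
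At most $|K|^p$ paths of $p$ steps start at a given site. For $\eta\le c\gamma$, the Neumann series of the resolvent outside $A$ therefore converges.

Eliminating the sites outside $A$ by a Schur complement reduces the eigenvalue equation to
$$\det\big(H_{AA}+\Sigma(\lambda)-\lambda\big)=0,\qquad \|\Sigma\|\le C\eta^2/e_*. \tag{9}$$
Here $e_*$ is the least $e_j$ among the neighbours of $A$ that lie outside $A$.

A single denominator may thus be much smaller than the coupling. What matters is the product of two adjacent ones.

### B. Convergence

**Lemma 4.** *Suppose that, for all distinct $m,n$ in a common block and all neighbours $j$ of $m$,*
$$|E_n-E_m|\ge4\varepsilon_0|V_{nn}-V_{mm}|,\qquad |E_n-E_m|\ge\gamma|n-m|^{-N},\qquad |E_n-E_m||E_j-E_m|\ge\gamma^2 .$$
*If $\varepsilon_0s^d\le c\gamma$ with $c$ small enough, then $\rho^u_s\ge\varepsilon_0$.*

*Proof.* Take complex $|\varepsilon|<\varepsilon_0$, $A=\{m\}$, and $|\lambda|\le g/4$, where $g=\min_{j\ne m}e_j$. The first hypothesis gives the first part of (7). If $j,j'\ne m$ are neighbours with $e_j\le e_{j'}$, then $|E_{j'}-E_j|\le2e_{j'}$. The third hypothesis, applied at the site $j$, then gives the second part of (7).

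The third hypothesis also gives $e_*g\ge\gamma^2$, so $|\Sigma|\le C(\eta/\gamma)^2g<g/4$. By Rouché's theorem, (9) has exactly one root in the disc, and this root is analytic in $\varepsilon$.

The corresponding eigenvector, normalized to 1 at $m$, is a sum over paths starting at $m$. By (8) and the second hypothesis, a path of $p$ steps contributes at most $Cp^{N/2}(3\eta/\gamma)^p$. Let $\Psi$ be the matrix of these eigenvectors. All absolute row and column sums of $\Psi-1$ are at most $C\eta/\gamma$, and hence so is $\|\Psi-1\|$.

It remains to make the diagonal of the generator vanish. For small diagonal matrices $\Lambda$, the expression $\log(\Psi e^\Lambda)-\Lambda$ and its $\Lambda$-derivative are $O(\|\Psi-1\|)$, with constants independent of the dimension. The contraction principle gives a diagonal $\Lambda$, analytic in $\varepsilon$, for which $u=i\log(\Psi e^\Lambda)$ has zero diagonal. This $u$ vanishes at $\varepsilon=0$ and makes $e^{iu}H_\varepsilon e^{-iu}$ diagonal. By uniqueness, its Taylor series is the Lie series. ∎

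### C. Divergence

**Lemma 5.** *If $d_0\le d$, then every site $m$ satisfies*
$$\rho_s\,|E_m^{(2)}|\le Cs^d,\qquad E^{(2)}_m=\sum_{k\in K}\frac{|V_{m+k,m}|^2}{E_m-E_{m+k}} .$$

*Proof.* For $|\varepsilon|<\rho_s$, the function $\lambda(\varepsilon)=\mathcal H_{mm}-\varepsilon V_{mm}$ is an eigenvalue of $E(\mathbf S_z)+\varepsilon(V-V_{mm})$ on the block of $m$. By (1) and hermiticity, $|\operatorname{Im}\lambda|\le C|\varepsilon|s^d$. The Taylor coefficients of $\lambda$ are real, so for $t<\rho_s$,
$$|E_m^{(2)}|\,t^2=\Big|\frac1\pi\int_0^{2\pi}\operatorname{Im}\lambda(te^{i\varphi})\sin2\varphi\,d\varphi\Big|\le Cts^d .\qquad∎$$

**Lemma 6.** *Let $m,n,s,\delta$ be as in Lemma 3. Assume one of the following:*

*(a) $d_0\ge d$;*

*(b) inequality (5) holds and $\delta M^{d-d_0}\le CTM^{1-N}$.*

*Then $\rho_s\le C\delta M^{-d_0}$, except for a null set of $\theta$.*

*Proof.* Let $\theta_1$ satisfy the hypotheses, and evaluate the $e_j$ at $\theta_1$. Let $\theta$ range over the open ball $\mathcal N$ of radius $2\delta/|v(m,n)|$ about $\theta_1$. Countably many such balls cover all possible $\theta_1$, so it suffices to treat one.

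Put $X=E_n-E_m$, $Y=V_{nn}-V_{mm}$ and $R=6\delta/|Y|$. The ball $\mathcal N$ meets the hyperplane $X=0$. On $\mathcal N$ one has $|X|\le3\delta$, and every level difference changes by $O(\delta)$.

*Reduction to two levels.* Take $A=\{m,n\}$, $|\varepsilon|\le R$ and $|\lambda|\le10\delta$. Then $\eta\le C\delta M^{d-d_0}$, and the first part of (7) follows from (1) and (6).

In case (a), take $\gamma=M^{1/4}\delta$, so that $e_*\ge\gamma$. In case (b), take $\gamma^2=\tau$; the second part of (7) follows as in Lemma 4. Applying (5) at $m$ and at $n$ gives $e_*\ge\tau/(2\delta)$, while $\eta^2/\tau\le CM^{-1/4}$.

In both cases $\eta=o(\gamma)$ and $\|\Sigma\|=o(\delta)$. The determinant in (9) therefore equals
$$\lambda(\lambda-X-\varepsilon Y)+o(\delta^2).$$
By Rouché's theorem it has two roots $\lambda_1,\lambda_2$ in $|\lambda|<10\delta$. The function $\mathcal D(\varepsilon)=(\lambda_1-\lambda_2)^2$ is analytic.

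On $|\varepsilon|=R$ one has $3\delta\le|X+\varepsilon Y|\le9\delta$, and the roots lie within $\delta/2$ of $0$ and of $X+\varepsilon Y$. Hence $|\mathcal D-(X+\varepsilon Y)^2|<|X+\varepsilon Y|^2$ on this circle, and $\mathcal D$ has exactly two zeros $\varepsilon_1,\varepsilon_2$ in $|\varepsilon|<R$.

If $\rho_s>R$, then $\mathcal D=(\mathcal H_{nn}-\mathcal H_{mm})^2$ is the square of an analytic function, so $\varepsilon_1=\varepsilon_2$. Contour integration shows that $(\varepsilon_1-\varepsilon_2)^2$ is real analytic in $\theta\in\mathcal N$. It is therefore enough to show that this function is not identically zero.

*The crossing is avoided.* Let $L=\sum\nu_i$. Appendix C shows that no path from $m$ to $n$ has fewer than $L$ steps, and that
$$\Pi(\theta)=\sum_{m=j_0,\,j_1,\dots,\,j_L=n}\frac{\prod_{i=1}^LV_{j_ij_{i-1}}}{\prod_{i=1}^{L-1}(E_m-E_{j_i})} \tag{10}$$
is a nonzero rational function on the hyperplane $X=0$. Choose $\theta_2\in\mathcal N$ on this hyperplane with $\Pi(\theta_2)\ne0$. As $(\theta,\varepsilon,\lambda)\to(\theta_2,0,0)$,
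$$\Sigma_{nm}=\varepsilon^L\big(\Pi(\theta_2)+o(1)\big). \tag{11}$$

Suppose that $\varepsilon_1\equiv\varepsilon_2$. This double zero is real, because $\mathcal D$ is real on the real axis. Since $\mathcal D(0)=X^2$, the double zero is nonzero off the hyperplane and tends to $0$ as $\theta\to\theta_2$.

At $\varepsilon=\varepsilon_1$ the Hermitian matrix has a double eigenvalue $\lambda$, which also tends to $0$. The $2\times2$ matrix in (9) then has a two-dimensional kernel, so it vanishes. In particular $\Sigma_{nm}=0$, which contradicts (11). ∎

### D. Proof of the theorems

*Theorem 1.* It will be shown that, on a small ball about almost any point and for some $\mu>0$, it is likely that
$$cT^{-1}M^{-\kappa}\le\rho^u_s\le\rho_s\le CTM^{-\kappa}\qquad\text{for all }s\in[M,(1+\mu)M]. \tag{12}$$

The lower bound follows from (1), (3)–(5) and Lemma 4, with $\gamma=cM^{1-N}/T$ and $\varepsilon_0=cM^{-\kappa}/T$. When $j=n$, the third hypothesis of Lemma 4 follows from (4).

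For the upper bound, suppose first that $\kappa=N-2+r_*+d_0$. Then $\delta M^{d-d_0}=CTM^{d-\kappa}\le CTM^{1-N}$, and Lemmas 3 and 6(b) apply.

Otherwise $\kappa=N-1+d$ and $d_0\le d$. Choose $k\in K$ with $d_k=d$. A nonzero polynomial vanishes identically on only finitely many hyperplanes. For almost every $B_0$ there is thus an $\bar x\in(-1,1)^N$ with $k\cdot B_0\bar x=0$ and $a_k(\bar x)\ne0$. Lemma 2 and (2) provide, in each lattice, a site $m$ with
$$|E_{m+k}-E_m|\le TM^{1-N},\qquad |V_{m+k,m}|\ge cM^d .$$
By (5), every other denominator in $E_m^{(2)}$ has modulus at least $M^{3/2-N}/T$. This exceeds $TM^{1-N}$ by a factor of at least $M^{1/4}$. Hence $|E_m^{(2)}|\ge cM^{2d+N-1}/T$, and Lemma 5 completes (12).

Now take $M=(1+\mu)^i$ for $i=1,2,\dots$, and $T=(\log M)^{\sigma'}$ with $1<\sigma'<\sigma$. The failure probabilities are summable. Since countably many of the balls cover almost all $\theta$, the Borel–Cantelli lemma gives the first assertion. Finitely many of the balls carry all but an arbitrarily small part of any probability density, so (12) with fixed $T$ gives the second. ∎

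*Theorem 2.* Lemma 4 with $\gamma=\Delta(s)$ gives $\rho_s^u\ge c\Delta(s)s^{-d}$, and Lemma 1 bounds $\Delta(s)$ from below.

For $q<2N$, the upper bound follows from Lemmas 3 and 6(a), with Borel–Cantelli applied as above.

For $q\ge2N$, fix one site $m$ in each lattice. By (2),
$$\lim_{s\to\infty}s^{-2d}E_m^{(2)}=\sum_{k:\,d_k=d}\frac{|a_k(0)|^2}{E_m-E_{m+k}} .$$
This rational function of $\theta$ is negative when $E$ has a strict minimum at $m$. It is therefore nonzero almost everywhere, and Lemma 5 gives $\rho_s\le Cs^{-d}$. ∎

## V. Examples

### A. One degree of freedom

The one-spin model of Ref. [1] is
$$H_\varepsilon=\alpha S_z+\tfrac12\beta S_z^2+\tfrac12\varepsilon S_x^2,\qquad\beta\neq0 .$$
Its unperturbed levels are distinct for all $s$ exactly when $2\alpha/\beta\notin\mathbb Z$. In that case
$$|E_n-E_m|=\tfrac12|\beta|\,|n-m|\,|m+n+2\alpha/\beta|\ge c .$$
At the site where $E$ takes its extremum on the lattice, the terms of $E_m^{(2)}$ have the same sign and are of order $s^4$. Lemmas 4 and 5 give, for every such $\alpha,\beta$ and all large $s$,
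$$cs^{-2}\le\rho_s^u\le\rho_s\le Cs^{-2}.$$
Reference [1] expected convergence here, by analogy with classical mechanics. No fixed $\varepsilon\ne0$ gives convergence in all representations, although no denominator is small.

### B. Two degrees of freedom

The unperturbed two-spin Hamiltonian of Ref. [1] is the general quadratic one. Theorem 1 gives the following exponents.

| $V$ | $d$ | $r$ | $d_0$ | $\kappa$ |
|---|---|---|---|---|
| $S_{1x}+S_{2x}$ | 1 | 2 | $-\infty$ | 2 |
| $S_{1x}S_{2x}$ | 2 | 2 | $-\infty$ | 3 |
| $\mathbf S_1\cdot\mathbf S_2$ | 2 | 1 | 2 | 3 |
| $S_{1x}S_{2x}+S_{1z}S_{2z}$ | 2 | 2 | 2 | 4 |

Lemmas 1 and 3 also give $\Delta(s)=s^{-2+o(1)}$ almost surely, which quantifies the decrease of the denominators observed numerically in Ref. [1].

The second and fourth rows have the same off-diagonal matrix elements. The added diagonal term drives distant levels through avoided crossings and costs one power of $s$.

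## VI. Discussion

### A. Summary and outlook

The convergence test of Ref. [1] has been decided, with the exact rate, for every nondiagonal polynomial perturbation of almost every quadratic Hamiltonian with $N\ge2$. It has also been decided for generic polynomial Hamiltonians of every degree $q\ge2$. In the generic case, small denominators affect the exponent precisely when $q<2N$.

The test turns out to be stricter than classical integrability. The third system in the table conserves $S_{1z}+S_{2z}$ and is classically integrable, yet its radius tends to zero.

The theorems concern Taylor series in $\varepsilon$. They do not exclude diagonalizing operators obtained by other means, so they do not decide integrability in the sense of Ref. [2] itself. The exceptional set of coefficients may depend on $V$. Coefficients that are rescaled with $s$ have not been treated.

### B. Related work

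The standard general estimate is Kato's [3], which gives $\rho_s\ge\Delta(s)/(2\|V\|)$. It is only a lower bound, and it need not be sharp. For $q=2$ and $V=\sum_iS_{ix}$ it yields $s^{1-2N+o(1)}$, whereas the radius is $s^{-N+o(1)}$. The reduction (9) is Feshbach's [4].

Convergence of quantum normal forms, uniformly in $\hbar$, has been proved by Graffi and Paul [5] and by Paul and Stolovitch [6] for special perturbations of Hamiltonians linear in the actions. Arnaiz [7] obtains convergence with counterterms. Results on eigenfunctions near KAM tori, such as that of Gomes and Hassell [8], address a different question from the convergence of the series.

The closest rigorous upper bounds appear to be those of Adduci, Djakov and Mityagin [9] for tridiagonal matrices with diagonal $n^2$. Lemma 5 follows their strategy of bounding a radius through Taylor coefficients. These matrices have one degree of freedom and no small denominators.

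The approach of branch points to the real axis has been studied, largely numerically, for collective spin models [10] and many-body systems [11]. The last step of Lemma 6 is a form of the no-crossing rule of von Neumann and Wigner [12]. It needs a separate proof here because only the coefficients of $E$ are varied.

The law for $\Delta(s)$ is an analogue of known results on small gaps for rectangular billiards [13] and flat tori [14]. The variance method of Appendix B goes back to Sarnak [15] and is also used in those works. The pairwise independence in Lemma 2 is standard in metric Diophantine approximation [16].

## Appendix A: Lower bounds on the denominators

For $q=2$ one has $|v|\asymp|k|(1+|x|)$, and $\sum_x(1+|x|)^{-1}\le CM^{N-1}$ if $N\ge2$.

Condition (3) depends only on $x$ and the direction of $k$. There are $O(M^{r_*})$ directions, so a union bound proves (3). The same bound and $\sum_k|k|^{-N-1}<\infty$ prove (4).

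For (5), fix $k\in K$ and put $v=v(m,m+k)$ and $v'=v(m,m+l)$, with $l\ne0,k$. Let $\pi$ be the projection orthogonal to $k$.

If $\pi l\neq0$, the projection $(\alpha,B)\mapsto(\pi\alpha,\pi B\pi)$ annihilates $v$ and gives
$$|v\wedge v'|\ge c\,(1+|m|)\,|\pi l|\,\big(1+|\pi m+\pi l/2|\big).$$
One of the last two factors is at least $c(1+|\pi m|)$. The reciprocal of the other has sum $O(M^{N-1}\log M)$ over $l$. In addition,
$$\sum_m(1+|m|)^{-1}(1+|\pi m|)^{-1}\le CM^{N-2}\log^2M .$$

If $l=tk$, then $v'-tv=\frac12t(t-1)(0,k\odot k)$. Hence $|v\wedge v'|\ge c|t(t-1)|(1+|\pi m|)$, and these terms contribute $O(M^{N-1}\log M)$.

Altogether,
$$\sum_{m,l}|v\wedge v'|^{-1}\le CM^{2N-3}\log^3M .$$
Both denominators are $O(M^2)$, so their product is below $\tau$ with probability at most $C\tau\log M/|v\wedge v'|$. Thus (5) fails with probability at most $CM^{-1/2}\log^4M\le C/T$.

For general $q$, regard $n^p-m^p$ as the polynomial $\prod_{\zeta^p=1}(n-\zeta m)$. Its norm is comparable to the product of the norms of its factors, and each nonreal $\zeta$ gives a factor comparable to $|m|+|n|$. Taking $p=q$, and also $p=q-1$ if $q$ is even, gives
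$$|v(m,n)|\ge c|k|(1+|x|)(|m|+|n|)^{q-2}.$$
Summation over dyadic shells yields $\sum_{m\ne n}|v|^{-1}\le CM^{\max(0,2N-q)}\log^3M$. A union bound and Borel–Cantelli along $M=2^i$ give the bound on $\Delta(s)$. ∎

## Appendix B: Resonances between distant levels

**Base point.** Let $F=E^{\rm top}$ and $G(x,k)=F(x+k/2)-F(x-k/2)$. A staircase with midpoint $\bar x$ and displacement $\bar k$ is a *base point* if:

1. it lies in $(-1,1)^N$, and no $a_k$ vanishes on it;
2. $\bar x$ and $\bar k$ are linearly independent, and $h^{\rm top}(\bar x,\bar k,1)\ne0$;
3. $G=0$ and $\nabla_xG\ne0$ at $(\bar x,\bar k)$.

The set of $F$ having a base point is semialgebraic. It therefore has full measure once it is shown to be dense.

For a dense set of $F$, there are $x_0\in(-1,1)^N$ and $0\ne e\in\operatorname{span}K$ such that $e\cdot\nabla F(x_0)=0$, while $F$, $\det F''$ and all $a_k$ are nonzero at $x_0$. If $r\ge2$, choose $x_0$ first. If $r=1$ and $q=2$, choose $x_0$ in the hyperplane $(Be)^\perp$. By Euler's identity, $e$ and $x_0$ are independent.

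As $t\to0$, $G(x,te)/t\to e\cdot\nabla F(x)$, and the gradient of this limit at $x_0$ is nonzero. The implicit function theorem gives a point $(x,te)$ near $(x_0,0)$ satisfying condition 3.

A small displacement of this point makes $h^{\rm top}\ne0$ and puts $k$ in the open cone of some $k_1,\dots,k_r$, because these cones are dense in $\operatorname{span}K$. A small change of $F$ then restores $G=0$. Condition 1 holds for small $t$. This proves density.

Fix a base point for the centre of $\mathcal B$, and a small neighbourhood $U$ of $(\bar x,\bar k)$. By (2), all pairs with $(x,k)\in MU$ and integer $\nu_i$ have the properties listed after (6). It remains to find one that satisfies (6).

**The case $r=1$, $q=2$.** One may assume $|k_1\cdot Bk_1|\ge c$ on $\mathcal B$. Fix an even $\nu$ with $\nu k_1=M\bar k+O(1)$. Lemma 2 gives a midpoint $x$ for which $\xi=k_1\cdot(\alpha+Bx)$ satisfies $|\xi|\le TM^{1-N}$. For $j=x+yk_1$,
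$$E_j-E_m=(y+\nu/2)\big[\xi+\tfrac12(y-\nu/2)\,k_1\cdot Bk_1\big].$$
This is $O(TM^{2-N})$ at $j=n$. Its modulus is at least $cM$ at all sites $j\ne m,n$ of the block. Hence (6) holds.

**The case $r\ge2$: separation.** Take $\delta=TM^{q-N-r}$. Let $\mathcal V$ consist of the vectors $v(m,n)$ with $(x,k)\in MU$, integer $\nu_i$, and $\gcd(\nu_1,\nu_2)=1$. Coprime pairs have positive density, so $|\mathcal V|\asymp M^{N+r}$.

For distinct members of $\mathcal V$, the distance $\Gamma$ from $v'$ to the line $\mathbb Rv$ satisfies
$$\Gamma\ge cM^{q-2}\max\{1,|k\wedge k'|,|x\wedge x'|\}. \tag{13}$$

For $q=2$, project the quadratic component orthogonally to $k$, or to $x$, in both tensor factors. This gives the last two bounds. If $k\ne k'$, coprimality gives $|k\wedge k'|\ge1$. If $k=k'$, then $|v\wedge v'|\ge|k|\,|k\odot(x'-x)|\ge cM^2$, so again $\Gamma\ge c$.

For $q\ge3$, the differential of $(m,n)\mapsto n^q-m^q$ is injective at independent $m,n$. Indeed, $n^{q-1}\dot n=m^{q-1}\dot m$ forces $\dot n=\dot m=0$, by unique factorization. The map is thus locally bi-Lipschitz and homogeneous. With $z=(k,x)$ this gives
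$$\Gamma\ge cM^{q-1}\operatorname{dist}(z',\mathbb Rz)\ge cM^{q-2}|z\wedge z'| .$$
By coprimality, $z$ and $z'$ are nonparallel vectors of $\frac12\mathbb Z^{2N}$, and (13) follows.

Each value of $\nu_1\nu_2'-\nu_2\nu_1'$ is taken by $O(1)$ pairs $(\nu_1',\nu_2')$. For $y\ge c$, the condition $|k\wedge k'|\le y$ therefore has at most $CyM^{r-2}$ solutions. The condition $|x\wedge x'|\le y$ has at most $CM^{N-1}(1+y/M)$ solutions. With $R=C_0M^{q-1}$, a dyadic summation gives
$$\sum_{v'\ne v}\Gamma^{-1}\min(1,R/\Gamma)\le CM^{N+r-q-1}\log M. \tag{14}$$

**The variance.** Let $Z(t)$ count the $v\in\mathcal V$ with $|\theta\cdot v|\le t$. Shrink the range of $k/M$ and the ball $\mathcal B$ as needed. By condition 3, for each $k$ the difference $E_n-E_m$ changes sign on at least $cM^{N-1}$ parallel lattice lines of midpoints. Its increments along these lines are $O(M^{q-1})$. For large $C_0$, therefore, $(\delta/R)Z(R)\ge cT$ throughout $\mathcal B$.

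Put $\chi=1_{[-\delta,\delta]}-(\delta/R)1_{[-R,R]}$, so that $\int\chi=0$ and $\int|\chi|\le4\delta$. Let $w\ge0$ be a smooth compactly supported function equal to 1 on $\mathcal B$.

Choose orthonormal coordinates with $\theta\cdot v=|v|t_1$ and $\theta\cdot v'=at_1+\Gamma t_2$, and integrate first over $t_2$. Since $w$ is bounded and Lipschitz and $\chi$ has mean zero,
$$\Big|\int w\,\chi(\theta\cdot v)\chi(\theta\cdot v')\,d\theta\Big|\le\frac{C\delta^2}{M^q\,\Gamma}\min(1,R/\Gamma).$$
Each term with $v=v'$ is $O(\delta/M^q)$. By (14),
$$\int w\,\big(Z(\delta)-(\delta/R)Z(R)\big)^2d\theta\le CT+CT^2M^{-1}\log M\le CT .$$
Chebyshev's inequality gives $\Pr(Z(\delta)=0)\le C/T$.

**Isolation.** For every $j\ne m,n$ and every real $t$,
$$|v(m,j)-tv(m,n)|\ge cM^{q-1}. \tag{15}$$
To prove this, use linear coordinates in which $m/M$ and $n/M$ are the first two basis vectors, and write $j=My$. Suppose that the left side is at most $\epsilon M^{q-1}$, with $\epsilon$ small.

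Up to $O(\epsilon/M)$, one then has $y_1^q=1-t$ and $y_2^q=t$, and all other monomials of degree $q$ in $y$ vanish. By symmetry assume $|y_1|\ge\frac12$. The monomials $y_1^{q-1}y_i$ force $y_i=O(\epsilon/M)$ for $i>1$. Hence $t=O(\epsilon/M)$ and $j=\pm m+O(\epsilon)$.

Since $j\mp m$ is an integer vector, $j=-m$, and $q$ is even. The component of degree $q-1$ is then $-2m^{q-1}+O(\epsilon M^{q-2})$, which is too large. This proves (15).

Consequently, the probability that some member of $\mathcal V$ satisfies the first part of (6) but not the second is at most
$$CM^{N+r}M^r\,\frac{\delta\cdot M^{1/4}\delta}{M^qM^{q-1}}=CT^2M^{5/4-N}\le C/T .\qquad∎$$

## Appendix C: The sum over shortest paths

Let $\phi$ be the linear form on $\operatorname{span}K$ that equals 1 on the chosen facet and is at most 1 on $K$. Since $\phi(n-m)=L$, every path from $m$ to $n$ has at least $L$ steps. Along a path of exactly $L$ steps, $\phi(j-m)$ takes the values $0,1,\dots,L$ in turn.

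Write $j=m+\sum y_ik_i$, so that $\phi(j-m)=\sum y_i$. The common zero set $\mathcal Z$ of the quadratic polynomials
$$(\nu_a-y_a)\,y_b,\qquad a<b,$$
is the union of the $r$ lines that contain the edges of the staircase.

The staircase is the only $L$-step path inside $\mathcal Z$. To see this, note that the sites of such a path have integer coordinates: all but one are $0$ or $\nu_i$, and their sum is an integer. A step cannot join nonconsecutive lines, because the $\nu_i$ are large. Each step is thus one of the $k_i$, or has the form $tk_a+(1-t)k_{a+1}$ with $t$ an integer.

Since $k_a$ and $k_{a+1}$ are extreme points of the convex hull of $K$, only $t=0$ and $t=1$ are possible. All coordinates are therefore nondecreasing, and the path stays in the box $0\le y_i\le\nu_i$. This box meets $\mathcal Z$ exactly in the staircase.

Choose a linear combination $P$ of the above polynomials that vanishes at no site of the block outside $\mathcal Z$. For $r=1$ take $P=0$. Let $E$ be a quadratic polynomial such that, on the block,
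$$E_j-E_m=P(y)+t\,\phi\,(L-\phi),\qquad\phi=\textstyle\sum y_i .$$
Then $E_n=E_m$. As $t\to0$, the staircase contributes a nonzero multiple of $t^{-(L-1)}$ to (10). Every other path leaves $\mathcal Z$ at least once and contributes $O(t^{-(L-2)})$. Hence $\Pi$ does not vanish identically on the hyperplane $E_n=E_m$. ∎

## References

1. Th. Gramespacher and St. Weigert, Phys. Rev. A **53**, 2971 (1996).
2. St. Weigert and G. Müller, Chaos, Solitons & Fractals **5**, 1419 (1995).
3. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. II, §3.
4. H. Feshbach, Ann. Phys. (N.Y.) **19**, 287 (1962).
5. S. Graffi and T. Paul, *Convergence of a quantum normal form and an exact quantization formula*, arXiv:1102.0942.
6. T. Paul and L. Stolovitch, *Quantum singular complete integrability*, arXiv:1402.2957.
7. V. Arnaiz, *Convergence of quantum Lindstedt series and semiclassical renormalization*, arXiv:2301.12728.
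8. S. Gomes and A. Hassell, J. Eur. Math. Soc. **24**, 1769 (2022).
9. J. Adduci, P. Djakov, and B. Mityagin, *Convergence radii for eigenvalues of tri-diagonal matrices*, arXiv:0901.4031.
10. P. Stránský, M. Dvořák, and P. Cejnar, *Exceptional points near first- and second-order quantum phase transitions*, arXiv:1710.07553.
11. D. J. Luitz and F. Piazza, *Exceptional points and the topology of quantum many-body spectra*, arXiv:1906.02224.
12. J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).
13. V. Blomer, J. Bourgain, M. Radziwiłł, and Z. Rudnick, *Small gaps in the spectrum of the rectangular billiard*, arXiv:1604.02413.
14. V. Blomer and M. Radziwiłł, *Small gaps in the spectrum of tori: asymptotic formulae*, arXiv:2108.11162.
15. P. Sarnak, *Values at integers of binary quadratic forms*, CMS Conf. Proc. **21**, 181 (1997).
16. W. M. Schmidt, Canad. J. Math. **12**, 619 (1960).
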